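\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remarks}[defn]{Remarks}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{theorema}[defn]{Theorem A}
\newtheorem{theoremb}[defn]{Theorem B}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}
\title[Toric Varieties and Quadrics]
{Spinor Modules and Morphisms from Toric Varieties onto Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

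\begin{abstract}
We determine the smooth quadrics whose Hilbert--Kunz density function is piecewise polynomial.
We deduce that in odd characteristic no toric variety, in particular no projective space, maps onto a smooth
quadric of dimension at least three, separably or not. The same holds for the complete flag varieties of simple
groups of rank at least two.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Smooth Images of Toric Varieties and Statement of the Results}

\begin{sit}
Let $K$ be an algebraically closed field and $Q_{n}=V(f)\subset\PP^{n+1}$ the smooth quadric of dimension $n$ over
$K$. Toric varieties are understood to be normal and complete. A variety is a {\em toric image\/} if it is the
target of a surjective morphism from a toric variety.

We ask which quadrics are toric images when $K$ has positive characteristic. Since $Q_{1}\cong\PP^{1}$ and
$Q_{2}\cong\PP^{1}\times\PP^{1}$ are toric themselves, the question concerns $n\geqslant 3$.
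\end{sit}

Questions of this kind go back to Remmert and Van de Ven, who asked whether complex projective space has any
smooth image of positive dimension besides itself. Lazarsfeld \cite{Laz} showed that it does not, and
Paranjape--Srinivas \cite{PS} continued with morphisms from quadrics and other homogeneous spaces. For toric sources
one has the following result of Occhetta and Wi\'sniewski.

\begin{theorem}[{\cite[Thm.~1]{OW}}]
In characteristic zero, a smooth projective toric image of Picard number one is a projective space.\qed
\end{theorem}

These arguments use the differential of the morphism. In characteristic $p>0$, Lazarsfeld's theorem remains true
for separable morphisms; see \cite[V.3]{Kol}. Morphisms of degree prime to $p$ can be approached through liftings
of the Frobenius morphism \cite{AWZ}, which quadrics of dimension at least three do not admit \cite{BTLM}.
Neither method applies to inseparable morphisms, and for those the conclusion can fail.

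\begin{example}
\label{two}
Let $p=2$ and $n=2m-1$. Then
\[
[x_{1}{:}y_{1}{:}\cdots{:}x_{m}{:}y_{m}]\longmapsto
[x_{1}y_{1}+\cdots+x_{m}y_{m}:x_{1}^{2}:y_{1}^{2}:\cdots:x_{m}^{2}:y_{m}^{2}]
\]
is a finite morphism from $\PP^{n}$ onto the smooth quadric $z^{2}=u_{1}v_{1}+\cdots+u_{m}v_{m}$. This example is
classical. For $n=5$ it underlies Tango's bundle of rank two on $\PP^{5}$ \cite{Tan}.
\end{example}

Whether there are such morphisms in odd characteristic seems not to have been decided in the literature. To
decide it we need an invariant that is insensitive to inseparability. From now on $K$ has characteristic $p>0$,
and $q$ runs through the powers of $p$. Set $S=K[x_{0},\dots,x_{n+1}]$ and $R=S/(f)$. Let $\fm$ be the irrelevant
ideal of $R$, and $\fm^{[q]}$ the ideal generated by the $q$--th powers of the variables. We use the following
special case of a theorem of Trivedi.

\begin{theorem}[{\cite[Thm.~1.1]{Tri18}}]
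\label{density}
As $q\to\infty$, the functions $x\mapsto q^{-n}\dim_{K}(R/\fm^{[q]})_{\lfloor xq\rfloor}$ converge uniformly to a
continuous function $\delta$ with compact support, the {\em Hilbert--Kunz density function\/} of $Q_{n}$.\qed
\end{theorem}

We call a function on $\RR$ {\em piecewise polynomial\/} if it is a polynomial on each interval in the complement
of some {\em finite\/} set.

\begin{theorema}
Let $n\geqslant 3$. The Hilbert--Kunz density function of $Q_{n}$ is piecewise polynomial if, and only if, $p=2$
and $n$ is either odd or equal to $6$.
\end{theorema}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The closest earlier work is Trivedi's \cite{Tri23}. For $p$ large with respect to $n$, she describes $\delta$
by polynomials on the complement of a set of measure zero. For $n=3$ and $p\geqslant 5$ her explicit formula
already displays infinitely many pieces.
\item Like that work, the proof rests on the decomposition of Frobenius direct images on quadrics due to Langer
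\cite{Lan} and Achinger \cite{Ach}. We condense it into one scalar functional equation,
Proposition~\ref{equation}, that needs no assumption on the size of $p$.
\end{enumerate}
\end{remarks}

The density function of a toric image turns out to be piecewise polynomial. This leads to our main result.

\begin{theoremb}
Let $K$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}[\rm(a)]
\item\label{Ba}
If $p$ is odd, no quadric $Q_{n}$ with $n\geqslant 3$ is a toric image. If $p=2$, no quadric of even dimension
$n\geqslant 4$, $n\neq 6$, is a toric image.
\item\label{Bb}
For $n\geqslant 2$, there is a surjective morphism from a projective space onto $Q_{n}$ if, and only if, $p=2$ and
$n$ is odd.
\item\label{Bc}
Let $p$ be odd. For $m\geqslant 3$ the incidence variety
$Y_{m}=V(\sum x_{i}y_{i})\subset\PP^{m-1}\times\PP^{m-1}$ is not a toric image. The complete flag variety of a
semisimple group is a toric image if, and only if, it is a product of projective lines.
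\end{enumerate}
\end{theoremb}

Thus the question is settled completely in odd characteristic, and for projective spaces in every
characteristic. For arbitrary toric sources one case is left: we do not know whether $Q_{6}$ is a toric image in
characteristic $2$. By Theorem A the obstruction used here vanishes in that case.

Section 2 derives the functional equation, treats finite extensions of $R$ by semigroup rings, and proves
Theorem A. Section 3 contains the geometric consequences.

\section{Proof of Theorem A}

Throughout this section $n\geqslant 3$. Rather than with $\delta$, we work with its Laplace transform. Up to a
change of variable, this is the Frobenius--Poincar\'e function of Mukhopadhyay \cite{Muk}.

\subsection*{The Laplace Transform}

\begin{sit}
For a finitely generated graded $R$--module $M$ and a real number $s>0$, set
\[
P_{M,q}(s)=q^{-n-1}\sum_{j}\dim_{K}(M/\fm^{[q]}M)_{j}\;e^{-sj/q}\,.
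\]
The functions in Theorem~\ref{density} all vanish outside $[0,n+2]$, and so
\[
P(s):=\lim_{q\to\infty}P_{R,q}(s)=\int_{0}^{\infty}\delta(x)e^{-sx}\,dx\,.
\]

We write $M^{1/q}$ for $M$ with $r\in R$ acting as $r^{q}$, graded so that $M_{j}$ lies in degree $j/q$. Then
$M^{1/q}/\fm M^{1/q}$ is $M/\fm^{[q]}M$ with all degrees divided by $q$. As $K$ is perfect, dimensions over $K$
are unaffected.
\end{sit}

\begin{defn}
A function of $s>0$ is {\em elementary\/} if it is a finite real linear combination of the functions
$s^{k}e^{-\alpha s}$ with $k\in\ZZ$ and $\alpha\in\RR$. These functions are linearly independent, and the
elementary functions form a ring.
\end{defn}

\begin{lemma}
\label{laplace}
An integrable function with compact support agrees almost everywhere with a piecewise polynomial function if, and
only if, its Laplace transform is elementary. In particular, $\delta$ is piecewise polynomial if, and only if, $P$
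is elementary.
\end{lemma}

\begin{proof}
Necessity is integration by parts. Conversely, $s^{k}e^{-\alpha s}$ is the Laplace transform of
$(x-\alpha)_{+}^{-k-1}/(-k-1)!$ for $k<0$, and of a derivative of the Dirac measure at $\alpha$ for
$k\geqslant 0$. The Laplace transform is injective on tempered distributions whose support is bounded below.
\end{proof}

\subsection*{Finite Extensions by Semigroup Rings}

The next result combines Monsky's comparison of a module with a free module of the same rank \cite{Mon} with the
familiar decomposition of Frobenius direct images in toric geometry \cite{Tho,BG}. The density function of the
irrelevant ideal of a toric ring was studied in \cite{MT}. Here the ideal need not be monomial.

\begin{proposition}
\label{toric}
Let $\Lambda$ be a lattice, $C\subset\Lambda\otimes\RR$ a rational polyhedral cone of full dimension, and
$\ell:\Lambda\to\ZZ$ a linear form that is positive on $C\setminus\{0\}$. Grade $T=K[C\cap\Lambda]$ by $\ell$.
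If there is a finite extension of graded $K$--algebras $R\subseteq T$, then $P$ is elementary.
\end{proposition}

\begin{proof}
First we compare $T$ with $R$. Let $r>0$ be the rank of $T$ over $R$. Choose a graded free submodule $L\subseteq T$
of rank $r$ and a nonzero homogeneous $g\in R$ with $gT\subseteq L$. The modules $T/L$ and $L/gT$ live in
nonnegative degrees and have dimension at most $n$. Since $\fm^{(n+2)q}\subseteq\fm^{[q]}$, their quotients by
$\fm^{[q]}$ have length $O(q^{n})$. Right exactness of the tensor product and $gT\cong T(-\deg g)$ give
\[
P_{T,q}(s)\leqslant P_{L,q}(s)+O(1/q)\,,\qquad P_{L,q}(s)\leqslant P_{T,q}(s)+O(1/q)\,.
\]
Hence $\lim_{q}P_{T,q}(s)=\lim_{q}P_{L,q}(s)=rP(s)$.

Now we compute this limit from the semigroup. As $\dim T=n+1$, we may take $\Lambda=\ZZ^{n+1}$. Put
$\Pi=[0,1)^{n+1}$. Sorting monomials by their classes modulo $\Lambda$ yields a decomposition of graded
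$T$--modules
\[
T^{1/q}\cong\bigoplus_{v\in\Pi\cap\frac1q\Lambda}K[C\cap(v+\Lambda)]\,.
\]
Write $C=\{\sigma_{1}\geqslant0,\dots,\sigma_{k}\geqslant 0\}$ with integral linear forms $\sigma_{i}$. For
$\gamma\in\ZZ^{k}$, let $I_{\gamma}$ be the fractional ideal of $T$ spanned by the $u\in\Lambda$ with
$\sigma_{i}(u)\geqslant\gamma_{i}$ for all $i$, and let
\[
\Pi_{\gamma}=\{v\in\Pi\mid \lceil-\sigma_{i}(v)\rceil=\gamma_{i}\text{ for all }i\}\,.
\]
Only finitely many $\Pi_{\gamma}$ are nonempty, and each is a polytope with some faces removed. For
$v\in\Pi_{\gamma}$, the summand indexed by $v$ is $I_{\gamma}(-\ell(v))$. The module $I_{\gamma}$ is finitely
generated over $R$, so the Hilbert series $H_{\gamma}$ of $I_{\gamma}/\fm I_{\gamma}$ is a Laurent polynomial.
Therefore
\[
P_{T,q}(s)=\sum_{\gamma}H_{\gamma}(e^{-s})\,q^{-n-1}\!\!\sum_{v\in\Pi_{\gamma}\cap\frac1q\Lambda}\!\!e^{-s\ell(v)}
\ \longrightarrow\ \sum_{\gamma}H_{\gamma}(e^{-s})\int_{\Pi_{\gamma}}e^{-s\ell(v)}\,dv\,.
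\]
The volume of the slice $\ell=x$ of a polytope is a piecewise polynomial function of $x$. Thus each integral is
elementary by Lemma~\ref{laplace}, and so is $P$.
\end{proof}

\subsection*{Spinor Modules and their Frobenius Direct Images}

\begin{sit}
\label{spinor}
By \cite{BEH}, every graded maximal Cohen--Macaulay $R$--module is a direct sum of shifts of $R$ and of spinor
modules. There is one spinor module for odd $n$, and there are two for even $n$. Let $Z$ be that module,
respectively the sum of the two, generated in degree $0$. It is the cokernel of the first matrix in a linear
matrix factorization $(\Phi,\Psi)$ of $f$ of size $N=2^{\lfloor n/2\rfloor+1}$; see \cite[\S1.3]{Ach}. The Hilbert
series are
\[
H_{R}(w)=\frac{1+w}{(1-w)^{n+1}}\,,\qquad H_{Z}(w)=\frac{N}{(1-w)^{n+1}}\,.
\]

The modules $R^{1/p}$ and $Z^{1/p}$ are maximal Cohen--Macaulay. For even $n$, an automorphism of $R$ interchanges
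the two spinor modules, so these occur with equal multiplicities. We can thus write
\begin{align*}
R^{1/p}&\cong\bigoplus_{j}R(-j/p)^{a_{j}}\oplus\bigoplus_{j}Z(-j/p)^{b_{j}/N}\,,\\
Z^{1/p}&\cong\bigoplus_{j}R(-j/p)^{c_{j}}\oplus\bigoplus_{j}Z(-j/p)^{d_{j}}\,.
\end{align*}
Note that $b_{j}$ counts generators rather than summands. Put $a(w)=\sum a_{j}w^{j}$, and define $b,c,d$ likewise.
With $u=1+w+\cdots+w^{p-1}$, comparison of Hilbert series gives
\begin{equation}
\label{hilbert}
(1+w)u^{n+1}=(1+w^{p})\,a+b\,,\qquad u^{n+1}=(1+w^{p})\,c/N+d\,.
\end{equation}
\end{sit}

From here through Lemma~\ref{orbit} we assume that {\em $p$ is odd or $n$ is even}. Equivalently,
\[
h=\tfrac12 n(p-1)
\]
is an integer. For odd $p$ we rely on the following theorem, the case $s=1$ of \cite[Thm.~2]{Ach}, which builds on
\cite{Lan}. In it $F$ is the absolute Frobenius morphism of $Q_{n}$, and $\mathsf S$ is the bundle with
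$\Gamma_{*}(\mathsf S)=Z(-1)$.

\begin{theorem}[Langer, Achinger]
\label{LA}
Let $p$ be odd and $n\geqslant3$. Then $\mathsf S(t)$ is a direct summand of $F_{*}(\calo(m))$ if, and only if,
$h-p+1\leqslant m-tp\leqslant h-1$. It is a direct summand of $F_{*}(\mathsf S(m))$ if, and only if,
$h-p+1\leqslant m-tp\leqslant h$.\qed
\end{theorem}

\begin{proposition}
\label{window}
One has $b_{j}\neq0$ exactly for $h+1\leqslant j\leqslant h+p-1$, and $d_{j}\neq 0$ exactly for
$h\leqslant j\leqslant h+p-1$. If $p=2$, then $b=(2w)^{h+1}$ and $d=(1+w)(2w)^{h}$.
\end{proposition}

\begin{proof}
Let $p$ be odd. We have $\Gamma_{*}(F_{*}(\calo(m)))=\bigoplus_{l}R_{m+lp}$ and
$\Gamma_{*}(F_{*}(\mathsf S(m)))=\bigoplus_{l}Z_{m-1+lp}$. A summand $\mathsf S(t)$ has its generators at $l=1-t$.
It thus contributes to $b_{j}$ with $j=m-tp+p$ in the first case, and to $d_{j}$ with $j=m-tp+p-1$ in the second.
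Now apply Theorem~\ref{LA}.

Let $p=2$, so that $n=2h$ and we may take $f=\sum_{i=0}^{h}x_{2i}x_{2i+1}$. Let $(\varphi,\psi)$ be a graded matrix
factorization of $f$, and $M=\coker\varphi$. Since $f$ acts on the free $S$--module $S^{1/2}$ as multiplication by
$f^{2}$, the pair $(\varphi,f\psi)$ defines a matrix factorization of $f$ with cokernel $M^{1/2}$. By \cite{Ei}, it
is the direct sum of copies of $(1,f)$ and $(f,1)$ and of a reduced factorization, which presents the nonfree part
of $M^{1/2}$ minimally. Modulo the variables, the trivial summands become exact and the reduced one becomes zero.
Hence the space of generators of the nonfree part is
\[
\ker(f\psi)/\im(\varphi)\,,\quad\text{computed over }D=S/(x_{0}^{2},\dots,x_{n+1}^{2})\,.
\]

For $M=R$ we have $(\varphi,\psi)=(f,1)$, and this space is the homology of multiplication by $f$ on $D$. That
differential module is the tensor product of $h+1$ copies of $K[x,y]/(x^{2},y^{2})$ with differential $xy$, whose
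homology is spanned by $x$ and $y$. By the K\"unneth formula, the homology of $(D,f)$ is concentrated in degree
$h+1$. So $b$ is a multiple of $w^{h+1}$ by a constant.

For $M=Z$, let $v\in D^{N}$ be of degree $j\notin\{h,h+1\}$ with $f\Psi v=0$. As $\Psi v$ has degree $j+1\neq h+1$,
we can write $\Psi v=fv'=\Psi\Phi v'$. Then $v-\Phi v'$ is killed by $\Psi$, hence by $f$. It has degree
$j\neq h+1$, so it lies in $fD^{N}\subseteq\im\Phi$. Thus $v\in\im\Phi$, and $d_{j}=0$.

Finally, $u=1+w$ and $u^{2}\equiv 2w \bmod (1+w^{2})$. Given the supports just found, (\ref{hilbert}) determines
$b$ and $d$ as claimed.
\end{proof}

We set
\[
\kappa=d_{h}>0\,,\qquad \beta(w)=w^{-h-1}b(w)=\beta_{0}+\beta_{1}w+\cdots\,,
\]
so that $\beta_{0}>0$, while $\beta_{1}=0$ for $p=2$.

\begin{lemma}
\label{numbers}
With this notation the following hold.
\begin{enumerate}[\rm(i)]
\item\label{ni} $(1+w)\,d-b=\kappa\, w^{h}(1+w^{p})$.
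\item\label{nii} If $p$ is odd and $n\geqslant5$, then $\beta_{1}<2\beta_{0}$.
\item\label{niii} If $p=3$ and $n=5$, then $\kappa=21$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{hilbert}), the polynomial $(1+w)d-b$ is divisible by $1+w^{p}$. By Proposition~\ref{window}, its exponents
lie between $h$ and $h+p$, and its coefficient at $w^{h}$ is $\kappa$. This proves (\ref{ni}).

For a polynomial $g=\sum g_{j}w^{j}$, put $\epsilon_{j}(g)=\sum_{i\in\ZZ}(-1)^{i}g_{j+ip}$. These linear forms
vanish on the multiples of $1+w^{p}$.

For (\ref{nii}), let $b'$ and $h'=h-p+1$ be the data attached to $Q_{n-2}$, to which Proposition~\ref{window}
applies since $n-2\geqslant3$. As $(1-w)u=1-w^{p}\equiv2$, equation (\ref{hilbert}) gives
$(1-w)^{2}b\equiv4b'\bmod(1+w^{p})$. Apply $\epsilon_{h+2}$. Since $\epsilon_{h}(b)=0$ and $h+2=h'+1+p$, the result
is
\[
\beta_{1}-2\beta_{0}=-4b'_{h'+1}<0\,.
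\]

In (\ref{niii}) we have $h=5$, and $(1+w+w^{2})^{6}$ has the coefficients
\[
1,\ 6,\ 21,\ 50,\ 90,\ 126,\ 141,\ 126,\ 90,\ 50,\ 21,\ 6,\ 1\,.
\]
Hence $\kappa=\epsilon_{5}(d)=\epsilon_{5}(u^{6})=-21+126-90+6=21$.
\end{proof}

\subsection*{The Functional Equation}

Write $z=e^{-s}$ and $\nu=\frac n2-1>0$, and define
\[
\Sigma(s)=z^{-1}\left((1+z)P(s)-2\Big(\frac{1-z}{s}\Big)^{n+1}\right)\,,\qquad
G(s)=\tfrac12\,s^{n+1}z^{-n/2}\,\Sigma(s)\,.
\]

\begin{lemma}
\label{PG}
The function $P$ is elementary if, and only if, $G$ is.
\end{lemma}

\begin{proof}
If $P$ is elementary, then so is $G$ by its definition. If $G$ is elementary, then so is $(1+z)P$, the Laplace
transform of $\eta(x)=\delta(x)+\delta(x-1)$. By Lemma~\ref{laplace}, $\eta$ is then piecewise polynomial. On the
compact support of $\delta$, the sum $\delta(x)=\sum_{i\geqslant0}(-1)^{i}\eta(x-i)$ has a bounded number of nonzero
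terms. So $\delta$ is piecewise polynomial and $P$ is elementary.
\end{proof}

\begin{proposition}
\label{equation}
For all $s>0$,
\begin{equation}
\label{mahler}
(1+z)\,G(ps)=\kappa\,(1+z^{p})\,G(s)+z^{-\nu}(1-z)^{n+1}\beta(z)\,.
\end{equation}
\end{proposition}

\begin{proof}
Iterating the decompositions in (\ref{spinor}) gives
\[
R^{1/q}\cong\bigoplus_{j}R(-j/q)^{A_{q,j}}\oplus\bigoplus_{j}Z(-j/q)^{B_{q,j}/N}\,,
\]
where the polynomials $A_{q}=\sum_{j}A_{q,j}w^{j}$ and $B_{q}=\sum_{j}B_{q,j}w^{j}$ satisfy
\begin{equation}
\label{rec}
B_{pq}(w)=A_{q}(w)\,b(w^{q})+B_{q}(w)\,d(w^{q})\,.
\end{equation}
With $U_{q}=(1+w)(1+w+\cdots+w^{q-1})^{n+1}$, comparison of Hilbert series yields
\begin{equation}
\label{hq}
U_{q}=(1+w^{q})A_{q}+B_{q}\,.
\end{equation}
Counting generators of $R^{1/q}$ shows that $R/\fm^{[q]}$ has the Hilbert series $A_{q}+B_{q}$. By (\ref{hq}),
\[
(1+w^{q})(A_{q}+B_{q})=U_{q}+w^{q}B_{q}\,.
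\]
Substitute $w=e^{-s/q}$, so that $w^{q}=z$. Then $q^{-n-1}U_{q}$ tends to $2((1-z)/s)^{n+1}$, and
$q^{-n-1}(A_{q}+B_{q})$ tends to $P(s)$. It follows that
\[
\lim_{q\to\infty}q^{-n-1}B_{q}(e^{-s/q})=\Sigma(s)\,,\qquad
\lim_{q\to\infty}q^{-n-1}B_{pq}(e^{-s/q})=p^{n+1}\Sigma(ps)\,.
\]

Next multiply (\ref{rec}) by $1+w^{q}$ and eliminate $A_{q}$ through (\ref{hq}). By Lemma~\ref{numbers}(\ref{ni}),
evaluated at $w^{q}$, this results in
\[
(1+w^{q})B_{pq}=\kappa\,w^{qh}(1+w^{qp})B_{q}+U_{q}\,b(w^{q})\,.
\]
In the limit we obtain
\begin{equation}
\label{sigma}
(1+z)\,p^{n+1}\Sigma(ps)=\kappa\,z^{h}(1+z^{p})\,\Sigma(s)+2\Big(\frac{1-z}{s}\Big)^{n+1}b(z)\,.
\end{equation}
Multiply by $\frac12s^{n+1}z^{-np/2}$. As $h-\frac{np}2=-\frac n2$ and $h+1-\frac{np}{2}=-\nu$, this
is (\ref{mahler}).
\end{proof}

\begin{example}
Letting $s\to0$ in (\ref{sigma}) expresses the Hilbert--Kunz multiplicity of $R$ as
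\[
\int_{0}^{\infty}\delta(x)\,dx=1+\frac{b(1)}{2(p^{n+1}-\kappa)}\,.
\]
For $n=p=3$ one finds $b=16(w^{4}+w^{5})$ and $\kappa=5$, hence the value $23/19$. This agrees with the known
formula $(29p^{2}+15)/(24p^{2}+12)$ for $Q_{3}$; see \cite{WY}.
\end{example}

\subsection*{The Obstruction}

Expand in increasing powers of $z$,
\[
r(z)=z^{-\nu}\,\frac{(1-z)^{n+1}\beta(z)}{(1+z)(1+z^{p})}=\sum_{\alpha\in\RR}r_{\alpha}z^{\alpha}\,.
\]
Then $r_{\alpha}=0$ unless $\alpha\in-\nu+\ZZ_{\geqslant0}$, and
\begin{equation}
\label{first}
r_{-\nu}=\beta_{0}\,,\qquad r_{1-\nu}=\beta_{1}-(n+2)\beta_{0}\,.
\end{equation}

\begin{lemma}
\label{orbit}
If $G$ is elementary, then $\sum_{i\in\ZZ}\kappa^{i}\,r_{p^{i}\alpha}=0$ for every real $\alpha<0$.
\end{lemma}

\begin{proof}
Write $G(s)=\sum_{k}s^{k}g_{k}(z)$, where each $g_{k}$ is a finite linear combination of real powers of $z$. Then
$G(ps)=\sum_{k}p^{k}s^{k}g_{k}(z^{p})$. By linear independence, we may compare the terms with $k=0$ in
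(\ref{mahler}), and this gives the formal identity
\[
(1+z)\,g_{0}(z^{p})=\kappa\,(1+z^{p})\,g_{0}(z)+z^{-\nu}(1-z)^{n+1}\beta(z)\,.
\]

Consider the ring of formal series $\sum_{\alpha\in\RR}y_{\alpha}z^{\alpha}$ that have only finitely many nonzero
terms below any given bound. In it, $y=g_{0}/(1+z)$ satisfies $y(z^{p})=\kappa\,y(z)+r(z)$. Comparing
coefficients at $p^{i}\alpha$ yields
\[
\kappa^{i}\,r_{p^{i}\alpha}=\kappa^{i}\,y_{p^{i-1}\alpha}-\kappa^{i+1}\,y_{p^{i}\alpha}\,.
\]
The series $y$ has only finitely many negative exponents. So for $\alpha<0$ the sum over $i\in\ZZ$ is finite, and it
telescopes to zero.
\end{proof}

\subsection*{End of the Proof of Theorem A}

By Lemma~\ref{laplace} we have to decide when $P$ is elementary. If $p$ is odd or $n$ is even, Lemma~\ref{PG}
allows us to replace $P$ by $G$.

\begin{sit}
{\em Odd characteristic.} Assume that $G$ is elementary. All exponents of $r$ lie in $\frac12\ZZ$ and are at least
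$-\nu=-\frac{n-2}2$.

Suppose that $p\nmid n-2$, and take $\alpha=-\nu$. Then $p^{i}\alpha<-\nu$ for $i>0$, and
$p^{i}\alpha\notin\frac12\ZZ$ for $i<0$. Lemma~\ref{orbit} and (\ref{first}) give $\beta_{0}=0$, which is false.

Suppose that $p\mid n-2$. Then $n\geqslant5$ and $p\nmid n-4$. Take $\alpha=1-\nu=-\frac{n-4}2<0$, so that again
$p^{i}\alpha\notin\frac12\ZZ$ for $i<0$. If $n>5$, then $p(n-4)>n-2$, whence $p^{i}\alpha<-\nu$ for $i>0$.
Lemma~\ref{orbit} gives $\beta_{1}=(n+2)\beta_{0}$, contrary to Lemma~\ref{numbers}(\ref{nii}). If $n=5$, then
$p=3$ and $p\alpha=-\nu$. In view of Lemma~\ref{numbers}(\ref{niii}), Lemma~\ref{orbit} now reads
\[
0=r_{1-\nu}+\kappa\,r_{-\nu}=\beta_{1}-7\beta_{0}+21\beta_{0}\,,
\]
but the right-hand side is positive. Thus $G$ is never elementary for odd $p$.
\end{sit}

\begin{sit}
{\em Characteristic two, $n$ even and $n\neq6$.} Assume that $G$ is elementary. Now $\nu$ and all exponents of $r$
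are integers. If $\nu$ is odd, Lemma~\ref{orbit} with $\alpha=-\nu$ gives $\beta_{0}=0$. If $\nu$ is even, then
$\nu\geqslant4$. The integer $\alpha=1-\nu$ is odd and $2\alpha<-\nu$, so the lemma gives
$0=r_{1-\nu}=-(n+2)\beta_{0}$. Both conclusions contradict $\beta_{0}>0$.
\end{sit}

\begin{sit}
{\em Characteristic two, $n=6$.} By Proposition~\ref{window} we have $\kappa=8$ and $\beta=16$, and (\ref{mahler})
becomes
\[
(1+z)\,G(2s)=8(1+z^{2})\,G(s)+16z^{-2}(1-z)^{7}\,.
\]
Because $(1+z)^{4}-8z(1+z^{2})=(1-z)^{4}$, this equation is also solved by
\[
G_{0}(s)=16z^{-1}(1-z)^{3}-8s^{3}(1+z)\,.
\]
As $s\to0$ we have $G_{0}(s)=o(s^{3})$. Also $G(s)=O(s^{7})$, since $\Sigma$ stays bounded. The function
$(G-G_{0})/(s^{3}(1+z))$ is therefore invariant under $s\mapsto2s$ and tends to $0$ with $s$. So it vanishes, and
$G=G_{0}$ is elementary.
\end{sit}

\begin{sit}
{\em Characteristic two, $n$ odd.} The morphism in Example~\ref{two} exhibits the second Veronese subring of a
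polynomial ring as a finite graded extension of $R$. By Proposition~\ref{toric}, $P$ is elementary. All cases of
Theorem A are now established.\qed
\end{sit}

\section{Proof of Theorem B}

We use some standard facts on toric varieties, valid over any algebraically closed field; see \cite{Ful}.

\subsection*{From Morphisms to Semigroup Rings}

\begin{proposition}
\label{image}
If $Q_{n}$, $n\geqslant3$, is a toric image, then its Hilbert--Kunz density function is piecewise polynomial.
\end{proposition}

\begin{proof}
Let $\pi:X\to Q_{n}$ be surjective, with $X$ toric, and let $L=\pi^{*}\calo(1)$. This line bundle is globally
generated, so it corresponds to a lattice polytope $\Delta$. Let $C$ be the cone over $\Delta\times\{1\}$, and let
$\Lambda$ be the group of lattice points in the linear span of $C$. Then
\[
T=\bigoplus_{m\geqslant0}H^{0}(X,L^{m})\cong K[C\cap\Lambda]\,,
\]
graded by the last coordinate. Pulling back sections gives a homomorphism of graded algebras $R\to T$. It is
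injective because $\pi$ is surjective. It is finite because $T=\bigoplus_{m\geqslant0}H^{0}(Q_{n},(\pi_{*}\calo_{X})(m))$
and $\pi_{*}\calo_{X}$ is coherent. Now apply Proposition~\ref{toric} and Lemma~\ref{laplace}.
\end{proof}

\subsection*{New Toric Images from Old Ones}

An image of a toric image is again one. We need two further operations.

\begin{lemma}
\label{operations}
Let $Y$ be a projective toric image.
\begin{enumerate}[\rm(i)]
\item\label{oi} For line bundles $L_{1},L_{2}$ on $Y$, the projective bundle $\PP(L_{1}\oplus L_{2})$ is a toric
image.
\item\label{oii} If $\rho:Y\to Y'$ is a surjective morphism of projective varieties with irreducible fibres, then a
general fibre of $\rho$, with its reduced structure, is a toric image.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:X\to Y$ be surjective, with $X$ toric. The variety $\PP(\pi^{*}L_{1}\oplus\pi^{*}L_{2})$ is toric and maps
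onto $\PP(L_{1}\oplus L_{2})$, which proves (\ref{oi}).

For (\ref{oii}), pull a very ample line bundle on $Y'$ back to $X$, and let $X'$ be the toric variety of the
associated polytope. Then $\rho\pi$ is the composition of a toric morphism $X\to X'$ with a finite surjective
morphism $X'\to Y'$. The former is induced by a surjection of lattices. Over the open torus of $X'$ it is
therefore a trivial bundle, whose fibre $X''$ is a toric variety. All preimages in $X'$ of a general point
$y\in Y'$ lie in that torus. Hence $\rho^{-1}(y)$ is covered by the images of finitely many copies of $X''$. Being
irreducible, it equals one of these images.
\end{proof}

\subsection*{The Proof of Theorem B}

Part (\ref{Ba}) is the combination of Proposition~\ref{image} with Theorem A.

In part (\ref{Bb}), existence is Example~\ref{two}. Conversely, a surjective morphism $\pi:\PP^{m}\to Q_{n}$ is
finite, so $m=n$. If $n$ were even, the difference $\xi$ of the classes of two maximal linear subspaces from
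different families would have degree $0$ and self-intersection $\pm2$. Then $\pi^{*}\xi$ would have degree $0$, and
thus vanish in the Chow ring of $\PP^{n}$, although its self-intersection is $\pm2\deg\pi$. Hence $n$ is odd, and
part (\ref{Ba}) forces $p=2$.

For part (\ref{Bc}), consider the bundle of lines in $\calo(-1,0)\oplus\calo(0,-1)$ over $Y_{m}$. Its points are
pairs $([x],[y])\in Y_{m}$ together with a point $[\lambda x:\mu y]\in\PP^{2m-1}$. So it maps onto the quadric
$V(\sum x_{i}y_{i})\cong Q_{2m-2}$. For $m\geqslant3$, part (\ref{Ba}) and Lemma~\ref{operations}(\ref{oi}) show
that $Y_{m}$ is not a toric image.

Finally, let $Y$ be the complete flag variety of a semisimple group. If the Dynkin diagram has no edge, then $Y$ is
a product of projective lines, hence toric. Otherwise choose two adjacent nodes. The corresponding parabolic
subgroup defines a fibration of $Y$ whose fibres are complete flag varieties of type $A_{2}$, $B_{2}$ or $G_{2}$.
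The first of these is $Y_{3}$, the second maps onto $Q_{3}$, and the third maps onto $Q_{5}$. None of them is a
toric image, and by Lemma~\ref{operations}(\ref{oii}) neither is $Y$.\qed

\end{document}
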